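\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\check R}
\newcommand{\vac}{|0\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\bB}{\mathbb B}
\newcommand{\sn}{\mathsf n}
\newcommand{\sN}{\mathsf N}
\newcommand{\sg}{\mathsf g}
\newcommand{\wt}{\widetilde}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\res}{\operatorname{res}}

\begin{document}
\title{Colored vertex models with reflecting boundary and\\
metaplectic Whittaker functions of the classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
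\maketitle

\begin{abstract}
We extend the type $C$ and type $B$ ice models of Motegi, Sakai and Watanabe to any number $m$ of colors, keeping their column parameters. We evaluate the wavefunctions for every particle-conserving solution of the reflection equation. The answer is a deformed Weyl denominator times a sum over the hyperoctahedral group. For $m=1$ it gives back the generalized symplectic Schur functions and the generalized Bump-Friedberg-Hoffstein Whittaker functions. For general $m$ it specializes to the Chinta-Gunnells average. As a consequence, we obtain lattice model formulas for the spherical Whittaker functions on the $n$-fold covers of the split symplectic, odd orthogonal and even orthogonal groups, for every $n$. The case of the odd covers of $SO(2N+1)$ was conjectured by Gray.
\end{abstract}

\section{Introduction}

Many special functions of representation theory are partition functions of integrable lattice models. In such a realization the Yang-Baxter relation explains the symmetry of the function, and the sum over states gives a combinatorial formula for it. The basic example is due to Brubaker-Bump-Friedberg \cite{BBF}, who identified the wavefunctions of a free-fermionic six-vertex model with Schur functions times a deformed Weyl denominator. This is Tokuyama's formula \cite{To}, and it is also a formula for the spherical Whittaker function of the $p$-adic general linear group. Bump-McNamara-Nakasuji \cite{BMN} added column parameters and obtained the factorial Schur functions.

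For the general linear group the correspondence extends to metaplectic covers of every degree \cite{BBCFG,BBB,BBBGray,BBBG}. The horizontal edges then carry colors, and the $R$-matrix is a Perk-Schultz matrix \cite{PS} twisted by Gauss sums.

The other classical groups call for a reflecting boundary. Hamel-King \cite{HK} and Ivanov \cite{Iv} obtained the symplectic characters, which give the Whittaker function of $SO(2N+1)$. Brubaker-Bump-Chinta-Gunnells \cite{BBCG} changed the boundary weights and conjectured that the result is the Whittaker function on the double cover of $Sp(2N)$ found by Bump-Friedberg-Hoffstein \cite{BFH}. Motegi-Sakai-Watanabe \cite{MSW} proved this conjecture and generalized both correspondences by two families of column parameters. Zhong \cite{Zh} later gave another proof of the conjecture, and Brubaker-Schultz \cite{BS} studied deformed characters for other boundaries. In all these models an edge has two states.

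Less is known for covers of higher degree. Friedberg-Zhang \cite{FZ} computed Whittaker coefficients of Eisenstein series on covers of odd orthogonal groups. Gray \cite{Gr} built a colored model with reflecting boundary for odd $n$, related it to their formula, and proved functional equations for its partition function. He conjectured that this function is a spherical Whittaker function on the $n$-fold cover of $SO(2N+1)$. Recently Buciumas \cite{Bu} identified the intertwining operators of the odd covers of $Sp(2N)$ with $R$- and $K$-matrices. Functional equations do not determine a partition function, however, and we know of no evaluation of these reflecting models with more than one color.

In this paper we carry out the evaluation for any number of colors, for arbitrary column parameters, and for every particle-conserving solution of the reflection equation (Theorem \ref{main}). The one-color case is the correspondence of \cite{MSW}, for both of its boundary types. We then choose boundary weights for which the answer is the Chinta-Gunnells average \cite{CG}, which is the spherical Whittaker function by a theorem of McNamara \cite{Mc}. This gives lattice model formulas for the covers of all degrees of the split groups of types $B$, $C$ and $D$ (Theorem \ref{whit}), and it proves Gray's conjecture (Corollary \ref{gray}). In type $D$ we make use of the column parameters.

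We replace the Izergin-Korepin recursion of \cite{MSW} by an expansion of the wavefunctions in Bethe vectors without boundary. Symmetry shows which vectors can occur and reduces all coefficients to a single one. Arguments of this kind are familiar from the algebraic Bethe ansatz; see \cite{BP} for models without boundary, and \cite{Sk,RSV} for the reflecting $U_q(sl_2)$ model.

Section 2 introduces the $R$-matrix and the $L$-operators, and section 3 the boundary and the wavefunctions. The wavefunctions are evaluated in section 4. Section 5 treats the metaplectic Whittaker functions, and section 6 concludes. The local relations are verified in the two appendices.

\section{The colored vertex model}

Fix $m\ge1$, $v\in\mathbb C\setminus\{0,1\}$, and complex numbers $g_{ab}$ $(1\le a,b\le m)$ with
\[
g_{aa}=-v,\qquad g_{ab}g_{ba}=v\quad(a\ne b).
\]
A horizontal edge is in one of the states $0,1,\dots,m$. The state $0$ means that the edge carries a particle. The other states are called colors and are denoted by $a,b,c$. Let $\widehat V=\mathbb C^{m+1}$ be the auxiliary space and $V\subset\widehat V$ the span of the colors. Put $g_{0j}=1$ for $0\le j\le m$, and $g_{a0}=v$. On $\widehat V\otimes\widehat V$ define
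\begin{equation}
H=-\sum_{i,j}g_{ij}E_{ij}\otimes E_{ji}+(1-v)\sum_{i\le j}E_{ii}\otimes E_{jj},\qquad H'=H-(1-v).
\end{equation}
This is the twisted Perk-Schultz solution of the braid relation, and $HH'=v$. The $R$-matrix
\begin{equation}
\R(x,y)=xH-yH'
\end{equation}
therefore satisfies
\begin{gather}
\R_{23}(x,y)\R_{12}(x,w)\R_{23}(y,w)=\R_{12}(y,w)\R_{23}(x,w)\R_{12}(x,y),\label{YB}\\
\R(y,x)\R(x,y)=(x-vy)(y-vx).\label{unit}
\end{gather}
We write $\R(u)=\R(u,1)$, and use the same symbols for the restrictions to $V\otimes V$.

A column consists of $m$ sites. Its quantum space has basis $|S\rangle$, where $S\subset\{1,\dots,m\}$ is the set of occupied sites. Let $\sn|S\rangle=|S|\,|S\rangle$, and define
\begin{align*}
\psi_a^*|S\rangle&=\prod_{c\in S,\,c>a}g_{ca}\;|S\cup a\rangle,&
\psi_a|S\rangle&=\prod_{c\in S,\,c<a}g_{ca}\;|S\setminus a\rangle,\\
\chi_a^*|S\rangle&=\prod_{c\in S,\,c<a}g_{ac}\;|S\cup a\rangle,&
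\chi_a|S\rangle&=\prod_{c\in S,\,c>a}g_{ac}\;|S\setminus a\rangle.
\end{align*}
The starred operators give zero if $a\in S$, and the others give zero if $a\notin S$. The $L$-operators of type $\Gamma$ and type $\Delta$ depend on column parameters $\alpha,\beta,\gamma$. With the index $0$ written first, they are
\begin{align}
L(x)&=\begin{pmatrix}
\beta x+\alpha v^{\sn}&\psi_b^*\\
(1-v)x(\beta+\alpha\gamma v^{\sn})\psi_a&(1-\gamma x)\psi_a\psi_b^*-(v-\gamma x)\psi_b^*\psi_a
\end{pmatrix},\label{L}\\
\wt L(x)&=\begin{pmatrix}
1-\gamma xv^{\sn}&\chi_b^*\\
(1-v)x(\beta+\alpha\gamma v^{\sn})\chi_a&(\alpha+\beta x)\chi_a\chi_b^*-(\alpha+v\beta x)\chi_b^*\chi_a
\end{pmatrix}.\label{Lt}
\end{align}
For $m=1$, $v=-t$ and $\beta=1-\alpha\gamma$ these are the weights of \cite{MSW}, whose auxiliary states $1$ and $0$ are our $0$ and $1$. For $\alpha=\gamma=0$ they describe $m$ consecutive columns of metaplectic ice (section \ref{icesec}). The operator \eqref{L} is of the fused $U_q(\widehat{sl}(1|m))$ kind studied in \cite{ABW}. The two properties that we need are proved in Appendix \ref{appL}.

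\begin{lemma}\label{local}
Let $J=\diag(-1,1,\dots,1)$. Then
\begin{gather}
\R(x,y)L_1(x)L_2(y)=L_1(y)L_2(x)\R(x,y),\label{RLL}\\
J\wt L(x)J\,L(vx)=(1-\gamma x)(\alpha+v\beta x)\,v^{\sn}.\label{inv}
\end{gather}
\end{lemma}

\section{Wavefunctions under reflecting boundary}

Take $M$ columns, with parameters $(\alpha_k,\beta_k,\gamma_k)$ in column $k$. Column $1$ is next to the boundary. The monodromy matrices are
\[
T(x)=L^{(1)}(x)\cdots L^{(M)}(x)=\begin{pmatrix}D&B\\C&A\end{pmatrix},\qquad
\wt T(x)=\wt L^{(M)}(x)\cdots\wt L^{(1)}(x)=\begin{pmatrix}\wt D&\wt B\\\wt C&\wt A\end{pmatrix}.
\]
Thus $B$ and $\wt B$ are row vectors of length $m$, and $A$ is an $m\times m$ matrix with rows $A_{a\bullet}$. For row vectors $X,X'$ of operators, $X\otimes X'$ is the row vector with entries $X_aX'_b$. By Lemma \ref{local}, $T$ satisfies \eqref{RLL}, and
\begin{equation}\label{Tinv}
J\wt T(x)J=\Lambda(x)\,v^{\sN}\,T(vx)^{-1},\qquad \Lambda(x)=\prod_{k=1}^M(1-\gamma_kx)(\alpha_k+v\beta_kx),
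\end{equation}
where $\sN$ counts the particles in all columns. Our results are polynomial in the column parameters, so we may take these generic in the proofs.

A particle-conserving boundary is given by an $m\times m$ matrix $K(x)$ of rational functions. We normalize the weight of the particle to be $1$, and require $\widehat K=\diag(1,K)$ to satisfy the reflection equation \cite{Sk}
\begin{equation}\label{RE}
\widehat K_2(x)\R(xy/v)\widehat K_2(y)\R(y/x)=\R(y/x)\widehat K_2(y)\R(xy/v)\widehat K_2(x).
\end{equation}

\begin{proposition}\label{Kprop}
{\rm(1)} Every solution of \eqref{RE} has the form
\begin{equation}\label{Kform}
K(x)=(\alpha_0+v\beta_0x^{-1})(\alpha_0+\beta_0x)^{-1}
\end{equation}
with commuting constant matrices $\alpha_0,\beta_0$.

{\rm(2)} If $Y\in\operatorname{End}V$ satisfies
\begin{equation}\label{cRE}
HY_2HY_2=Y_2HY_2H\quad\text{on }V\otimes V,
\end{equation}
then \eqref{Kform} with $\alpha_0=-Y$, $\beta_0=1$ is a solution.
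\end{proposition}

The proof is in Appendix \ref{appK}. Part (2) is a version of the Baxterization of Isaev-Ogievetsky \cite{IO}. For $m=1$, any scalars $(\alpha_0,\beta_0)\ne(0,0)$ give a solution.

From now on $K$ is any solution of \eqref{RE}. The double row $B$-operator is the row vector
\begin{equation}\label{Bdef}
\cB(x)=\wt D(x^{-1})B(x)-\wt B(x^{-1})K(x)A(x).
\end{equation}
Give site $a$ of column $k$ the number $m(k-1)+a$. For $mM\ge\mu_1>\dots>\mu_N\ge1$, let $\langle\mu|$ be the dual basis state with particles at the sites $\mu_j$, and write
\[
\mu_j=m(k_j-1)+a_j,\qquad 1\le a_j\le m.
\]
With $\vac$ the empty state, the wavefunction is
\begin{equation}
\Phi_\mu(x_1,\dots,x_N)=\langle\mu|\,\cB(x_1)\otimes\dots\otimes\cB(x_N)\vac .
\end{equation}
It is a row vector with $m^N$ entries. Each entry is the partition function of a lattice with $N$ double rows, in which every $\Delta$ row has a particle on its outer edge and every $\Gamma$ row has a prescribed color there.

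\section{Wavefunctions and generalized metaplectic Whittaker functions}

We first treat one particle, and then the wavefunctions without boundary. After that we list properties which determine the wavefunctions, and deduce the explicit formula.

Let $\mathbb F=\mathbb C(x_1,\dots,x_N)$, and let $e_1,\dots,e_m$ be the standard row vectors. We use the notation
\begin{gather*}
f(x,y)=\frac{x-vy}{x-y},\qquad h(x)=\prod_{k=1}^M(1-\gamma_kx),\qquad
\varphi_k(x)=\prod_{l=1}^{k-1}(\alpha_l+\beta_lx)\prod_{l=k+1}^M(1-\gamma_lx),\\
\Pi_A=\prod_{i<j}f(x_i,x_j),\qquad \Pi=\Pi_A\prod_{i\le j}f(x_i,x_j^{-1}),\qquad
\wt K(x)=(\alpha_0+\beta_0x^{-1})(\alpha_0+\beta_0x)^{-1}.
\end{gather*}
On row vectors $F$ with $m^N$ entries depending on $x_1,\dots,x_N$, define
\begin{align}
s_iF&=-F(\dots,x_{i+1},x_i,\dots)\,\frac{\R_{i,i+1}(x_i,x_{i+1})}{x_i-vx_{i+1}}\qquad(1\le i<N),\label{si}\\
s_NF&=-F(x_1,\dots,x_{N-1},x_N^{-1})\,\wt K_N(x_N).\label{sN}
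\end{align}
By \eqref{YB} and \eqref{unit}, $s_1,\dots,s_{N-1}$ define an action of $S_N$. Explicitly, for $N=2$,
\begin{equation}\label{sab}
s_1(e_a\otimes e_b)=\frac{g_{ab}(x_1-x_2)\,e_b\otimes e_a-(1-v)\,\xi\,e_a\otimes e_b}{x_1-vx_2},\qquad
\xi=\begin{cases}x_1&a\le b,\\x_2&a>b.\end{cases}
\end{equation}
The operator $s_N$ is an involution and commutes with $s_1,\dots,s_{N-2}$. The remaining braid relation is proved in Proposition \ref{props}.

\subsection{One particle case}

\begin{lemma}
The following relations hold:
\begin{align}
(y-vx)\,B(x)\otimes B(y)&=\bigl(B(y)\otimes B(x)\bigr)\R(x,y),\label{BB}\\
(x-y)\,A_{a\bullet}(x)\otimes B(y)&=(1-v)x\,B(x)\otimes A_{a\bullet}(y)-\bigl(B(y)\otimes A_{a\bullet}(x)\bigr)\R(x,y),\label{AB}\\
\wt B_b(y)B_a(x)&=B_a(x)\wt B_b(y),\label{tBB}\\
(x-y)\,\wt D(y)B(x)&=(x-vy)B(x)\wt D(y)-(1-v)y\,\wt B(y)A(x).\label{DB}
\end{align}
\end{lemma}

\begin{proof}
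The first two are the rows $(0,0)$ and $(0,a)$ of \eqref{RLL} for $T$. For the others, write that relation as
\begin{equation}\label{mixed}
T_1(w)^{-1}\R(x,w)T_1(x)=T_2(x)\R(x,w)T_2(w)^{-1},
\end{equation}
and let $(\widehat D,\widehat B)$ be row $0$ of $T(w)^{-1}$. The entries in row $(0,0)$ and columns $(a,b)$, $(a,0)$ give
\[
v\widehat B_bB_a(x)=B_a(x)\widehat B_b,\qquad (w-vx)\widehat DB(x)+(1-v)w\,\widehat BA(x)=(w-x)B(x)\widehat D.
\]
Put $w=vy$ and multiply on the left by $\Lambda(y)v^{\sN}$. Then use \eqref{Tinv} and $v^{\sN}B=vBv^{\sN}$.
\end{proof}

The weights give $A_{ab}(x)\vac=\delta_{ab}h(x)\vac$ and $\wt D(x)\vac=h(x)\vac$. Hence \eqref{DB} at $y=x$ shows that
\begin{equation}\label{vacB}
\wt B(x)\vac=B(x)\vac.
\end{equation}
By \eqref{Kform} we have $K(x)+(1-v)/(x^2-1)=f(x,x^{-1})\wt K(x)$. So \eqref{DB} at $y=x^{-1}$ turns \eqref{Bdef} into
\begin{equation}\label{Bnew}
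\cB(x)=f(x,x^{-1})\bigl\{B(x)\wt D(x^{-1})-\wt B(x^{-1})\wt K(x)A(x)\bigr\}.
\end{equation}
Applying this to $\vac$, we obtain the case $N=1$:
\begin{equation}\label{one}
\cB(x_1)\vac=f(x_1,x_1^{-1})\,(1+s_1)\bigl(h(x_1^{-1})B(x_1)\vac\bigr).
\end{equation}

\subsection{Wavefunctions without boundary}

Put $\bB(u_1,\dots,u_N)=B(u_1)\otimes\dots\otimes B(u_N)\vac$. For a set $I=\{u_1,\dots,u_N\}$ of distinct elements of $\{x_1^{\pm1},x_2^{\pm1},\dots\}$, let $\cM_I$ be the span of the entries of $\bB(u_1,\dots,u_N)$ over the rational functions. By \eqref{BB} it does not depend on the order of $I$, and $\bB(x_1,\dots,x_N)/\Pi_A$ is $S_N$-invariant.

\begin{proposition}\label{typeA}
{\rm(1)} We have
\begin{equation}\label{Aform}
\langle\mu|\bB(x_1,\dots,x_N)=\Pi_A\sum_{w\in S_N}w\Bigl(\prod_{j=1}^N\varphi_{k_j}(x_j)\;e_{a_1}\otimes\dots\otimes e_{a_N}\Bigr).
\end{equation}
{\rm(2)} Fix a finite subset $\mathcal X$ of $\{x_1^{\pm1},x_2^{\pm1},\dots\}$. If $M$ is large and the column parameters are generic, then the sum of the $\cM_I$ over the $N$-element subsets $I\subset\mathcal X$ is direct, and each $\cM_I$ has dimension $m^N$.
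\end{proposition}

\begin{proof}
\emph{One column.} Let $M=1$ and $S=\{a_1>\dots>a_N\}$. Then $\langle S|\bB$ is the constant vector $\omega_S=\langle S|\psi^*\otimes\dots\otimes\psi^*|\emptyset\rangle$. Put $e=e_{a_1}\otimes\dots\otimes e_{a_N}$. By \eqref{sab}, the vectors $we$ $(w\in S_N)$ are triangular with respect to the permuted tensors, so they form a basis of the span of these tensors. The invariant vector $\omega_S/\Pi_A$ therefore equals $\sum_ww(\phi\,e)$ for some $\phi\in\mathbb F$. The coefficient of $e_{a_N}\otimes\dots\otimes e_{a_1}$ in $\omega_S/\Pi_A$ is $\Pi_A^{-1}\prod_{i<j}g_{a_ia_j}$. This tensor occurs in $we$ only for the longest element $w$, and there it has the same coefficient. Hence $\phi=1$, which is \eqref{Aform} for $M=1$.

\emph{Part (1).} We prove both parts by induction on $N$. An empty column added at the outer end stays empty in every state, and it multiplies both sides of \eqref{Aform} by $\prod_j(1-\gamma x_j)$. In the same way an empty first column contributes $\prod_j(\alpha_1+\beta_1x_j)$ to both sides. So we may assume that $M$ is large, that the parameters are generic, and that the set $S$ of occupied sites in the first column has $k\ge1$ elements.

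Let primes refer to the columns $2,\dots,M$. Then
\[
B(x)=(\beta_1x+\alpha_1v^{\sn})B'(x)+\sum_a\psi_a^*A'_{a\bullet}(x).
\]
Thus $\langle S|\bB$ is a sum of products of $k$ factors $A'$ and $N-k$ factors $B'$. Move the factors $B'$ to the left by \eqref{AB}, starting with the leftmost one. This shows that the entries of $\langle S|\bB$ lie in the sum of the $\cM'_I$ with $I\subset\{x_1,\dots,x_N\}$ and $|I|=N-k$. This sum is direct by induction.

During the process, a factor $B'$ either keeps its argument or acquires one with a smaller index. So the component for $I=\{x_{k+1},\dots,x_N\}$ comes only from the products whose first $k$ factors are $A'$, and only from the last term of \eqref{AB} at each step. That term is $f(x,y)$ times the operator \eqref{si} applied to $B'(x)\otimes A'_{a\bullet}(y)$. The factors $f$ multiply to $\prod_{i\le k<j}f(x_i,x_j)$. Hence this component of $\langle S|\bB/\Pi_A$ is $\sigma F$, where $\sigma$ is the shuffle taking $1,\dots,N-k$ to $k+1,\dots,N$, and
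\[
F=\prod_{j\le N-k}(\alpha_1+\beta_1x_j)\prod_{j>N-k}h'(x_j)\cdot
\frac{\bB'(x_1,\dots,x_{N-k})}{\Pi_A(x_1,\dots,x_{N-k})}\otimes\frac{\omega_S}{\Pi_A(x_{N-k+1},\dots,x_N)}.
\]
Since $\langle S|\bB/\Pi_A$ is invariant, $S_N$ permutes its components. It is therefore the sum of $wF$ over $w\in S_N/(S_{N-k}\times S_k)$. Now insert \eqref{Aform} for $\bB'$ and for $\omega_S$. As $h'=\varphi_1$, the result is \eqref{Aform}.

\emph{Part (2).} Linear independence is an open condition, so it is enough to take $\alpha_k=\gamma_k=0$, $\beta_k=1$. Fix $k_1>\dots>k_N$ and let the colors $a_j$ vary. By \eqref{Aform}, the rows $\langle\mu|\bB(u_1,\dots,u_N)$ form the square matrix
\[
\sum_{w\in S_N}\prod_ju_{w(j)}^{k_j-1}\;C_w(u),
\]
where $C_w(u)$ is invertible and does not depend on $k$. For distinct ordered $N$-tuples from $\mathcal X$, the corresponding exponential functions of $k$ are linearly independent. So a linear relation among the entries of the vectors $\bB$ which holds for all $\mu$ is trivial. There are finitely many vectors, so finitely many $\mu$ suffice.
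\end{proof}

\subsection{Properties of the wavefunctions}

\begin{proposition}\label{props}
Let $\Psi=\cB(x_1)\otimes\dots\otimes\cB(x_N)\vac$, with $M$ large and the column parameters generic.
\begin{enumerate}
\item[\rm(1)] $\Psi/\Pi$ is fixed by $s_1,\dots,s_N$.
\item[\rm(2)] The entries of $\Psi$ lie in the direct sum of the $\cM_I$ with $I=\{x_1^{\epsilon_1},\dots,x_N^{\epsilon_N}\}$, $\epsilon_j=\pm1$.
\item[\rm(3)] The component of $\Psi/\Pi$ for $I=\{x_1,\dots,x_N\}$ is $\prod_jh(x_j^{-1})\cdot\bB(x_1,\dots,x_N)/\Pi_A$.
\item[\rm(4)] $(s_{N-1}s_N)^4=1$. Hence the $s_i$ define an action of the hyperoctahedral group $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $\bar x=v/x$ and $U(x)=T(\bar x)^{-1}\widehat K(x)T(x)$. By \eqref{mixed},
\[
U_2(x)\R(xy/v)U_2(y)=\bigl(T_1(\bar y)T_2(\bar x)\bigr)^{-1}\,\widehat K_2(x)\R(xy/v)\widehat K_2(y)\,T_1(x)T_2(y).
\]
Together with \eqref{RLL} and $\bar x/\bar y=y/x$, this shows that $U$ satisfies \eqref{RE}, as in \cite{Sk}. For colors $a,b$, the entry of the left side in row $(0,0)$ and column $(a,b)$ is $(1-xy/v)U_{0a}(x)U_{0b}(y)$. So row $(0,0)$ of \eqref{RE} for $U$ says that $U_{0\bullet}$ satisfies \eqref{BB}. By \eqref{Tinv} we have $\cB(x)=\Lambda(x^{-1})v^{\sN}U_{0\bullet}(x)$, so $\cB$ satisfies \eqref{BB} too. Since $\Pi/f(x_i,x_{i+1})$ is symmetric in $x_i,x_{i+1}$, this proves (1) for $i<N$.

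For $i=N$, apply \eqref{one} to the last factor. The quotient $\Pi/f(x_N,x_N^{-1})$ is unchanged by $x_N\mapsto x_N^{-1}$, and the claim follows.

(2), (3) Let $I$ be a set of variables containing neither $x$ nor $x^{-1}$. By \eqref{AB}, the entries of $A(x)$ map $\cM_I$ into the sum of the $\cM_{I'}$ with $I'\subset I\cup\{x\}$ and $|I'|=|I|$. By \eqref{tBB} and \eqref{vacB}, the entries of $\wt B(x^{-1})$ map $\cM_{I'}$ into $\cM_{I'\cup\{x^{-1}\}}$. Using these facts and \eqref{DB} in \eqref{Bnew}, we get
\begin{equation}\label{step}
\cB(x)\otimes\bB(I)=f(x,x^{-1})\,h(x^{-1})\prod_{u\in I}f(u,x^{-1})\;B(x)\otimes\bB(I)+\cdots.
\end{equation}
The omitted terms have entries in spaces $\cM_{I''}$ with $x^{-1}\in I''\subset I\cup\{x,x^{-1}\}$.

Apply \eqref{step} for $x=x_N,\dots,x_1$. We find that the entries of $\Psi$ lie in the sum of the $\cM_I$ over the $N$-element subsets $I$ of $\{x_1^{\pm1},\dots,x_N^{\pm1}\}$. This sum is direct by Proposition \ref{typeA}. Every term except the product of the leading terms contains an inverted variable, and this gives (3).

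Moreover, every $I$ that occurs contains $x_1$ or $x_1^{-1}$. By (1), the family of sets that occur is stable under $S_N$. So each of them meets every pair $\{x_j,x_j^{-1}\}$. As $|I|=N$, this proves (2).

(4) The operator $(s_{N-1}s_N)^4$ fixes the variables. It is therefore right multiplication by a matrix over $\mathbb F$, which does not depend on the columns. It fixes $\Psi/\Pi$, and hence it fixes the component in (3). The $m^N$ entries of that component are linearly independent, so the matrix is the identity.
\end{proof}

\subsection{Generalized metaplectic Whittaker functions}

\begin{definition}
The generalized metaplectic Whittaker function is
\begin{equation}\label{Fdef}
F_\mu=\sum_{w\in W}w\Bigl(\prod_{j=1}^N\varphi_{k_j}(x_j)h(x_j^{-1})\;e_{a_1}\otimes\dots\otimes e_{a_N}\Bigr),
\end{equation}
where $W$ acts by \eqref{si} and \eqref{sN}.
\end{definition}

\begin{theorem}\label{main}
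For all $m,M,N$, all column parameters, and every solution $K$ of the reflection equation \eqref{RE}, the wavefunctions are given by
\begin{equation}\label{mainf}
\Phi_\mu=\prod_{j=1}^N\frac{1-vx_j^{-2}}{1-x_j^{-2}}
\prod_{1\le i<j\le N}\frac{(1-vx_i^{-1}x_j)(1-vx_i^{-1}x_j^{-1})}{(1-x_i^{-1}x_j)(1-x_i^{-1}x_j^{-1})}\;F_\mu .
\end{equation}
\end{theorem}

\begin{proof}
The product in \eqref{mainf} is $\Pi$. Add an empty column at the outer end. The outer boundary conditions allow particles to be created in it but not removed, so it stays empty. It multiplies both sides by the $W$-invariant factor $\prod_j(1-\gamma x_j)(1-\gamma x_j^{-1})$. So we may assume that $M$ is large and that the parameters are generic.

By Proposition \ref{props}, $W$ permutes the $2^N$ components of $\Psi/\Pi$ transitively, and
\[
\frac{\Psi}{\Pi}=\sum_{w\in W/S_N}w\Bigl(\prod_{j=1}^Nh(x_j^{-1})\,\frac{\bB(x_1,\dots,x_N)}{\Pi_A}\Bigr).
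\]
Pair this with $\langle\mu|$ and insert \eqref{Aform}.
\end{proof}

For $m=1$ the operators $s_i$ $(i<N)$ permute the variables and change the sign, and \eqref{Fdef} becomes
\[
\prod_{j}(\alpha_0+\beta_0x_j)\,F_\mu=\det_{j,k}\bigl(G_{\mu_j}(x_k)-G_{\mu_j}(x_k^{-1})\bigr),\qquad
G_l(x)=(\alpha_0+\beta_0x)\varphi_l(x)h(x^{-1}).
\]
Put $v=-t$, $x_j=z_j^{-1}$ and $\beta_k=1-\alpha_k\gamma_k$. The type I wavefunction of \cite{MSW} is $\prod_j(\alpha_0+\beta_0x_j)\,\Phi_\mu$. The type II wavefunction is $\prod_jx_j^{1/2}\,\Phi_\mu$ with $\alpha_0=\sqrt{-t}$, $\beta_0=1$. So Theorem \ref{main} contains both correspondences of that paper.

\section{Whittaker functions on covers of the classical groups}

\subsection{The Chinta-Gunnells average}

Let $G$ be one of the split groups in the following table. Its cocharacter lattice lies in $\mathbb Z^N$, with standard basis $\varepsilon_i$ and inner product $(\,,)$. The simple coroots are $\varepsilon_i-\varepsilon_{i+1}$ and $\eta_N$, and $\rho$ is half the sum of the positive coroots.
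\[
\begin{array}{l|ccc}
G&\eta_N&\rho&\delta\\\hline
Sp(2N)&\varepsilon_N&(N-\frac12,\dots,\frac12)&\frac12\\
SO(2N+1),\ Spin(2N+1)&2\varepsilon_N&(N,\dots,1)&0\\
SO(2N),\ Spin(2N)&\varepsilon_{N-1}+\varepsilon_N&(N-1,\dots,0)&0
\end{array}
\]
The data of a cover are its degree $n\ge1$ and an integer $Q$ such that $\frac Q2(\lambda,\lambda)$ is an integer on the cocharacter lattice. For a coroot $\eta$ put $n_\eta=n/\gcd(n,\frac Q2(\eta,\eta))$. Let $\sg$ be a function on $\mathbb Z/n\mathbb Z$ with $\sg(0)=-v$ and $\sg(j)\sg(-j)=v$ for $j\ne0$. Write $\res_d(k)\in\{0,\dots,d-1\}$ for the remainder of $k$ modulo $d$.

After a shift by $\rho$, the Chinta-Gunnells action \cite{CG} of a simple reflection $s_\eta$ is
\begin{equation}\label{CGact}
\hat s_\eta\,z^\nu=z^{s_\eta\nu}\,
\frac{\sg\bigl(Q(\nu,\eta)\bigr)(1-z^{-n_\eta\eta})-(1-v)\,z^{-\res_{n_\eta}(-k)\,\eta}}{1-vz^{-n_\eta\eta}},
\qquad k=\frac{2(\nu,\eta)}{(\eta,\eta)}.
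\end{equation}
It extends to rational functions, semilinearly over the functions of $z_1^m,\dots,z_N^m$, where $m=n/\gcd(n,Q)$. For dominant $\lambda$, define $\cW_\lambda$ by
\begin{equation}\label{CGav}
z^\rho\,\cW_\lambda=\prod_{\eta>0}\frac{1-vz^{-n_\eta\eta}}{1-z^{-n_\eta\eta}}\sum_{w\in W(G)}\hat w\,z^{\lambda+\rho}.
\end{equation}
To compare with \cite{CGP}, take their $x^\lambda$ to be $z^{-\lambda}$ and put $\sg(j)=vg_j$. Then $\hat s_\eta=-z^{\rho-n_\eta\eta}\sigma_\eta z^{-\rho}$ and $\cW_\lambda=\Delta_v\mathcal D_{w_0}(x^{-\lambda})$ in their notation.

We quote the metaplectic Casselman-Shalika formula of McNamara \cite[Section 15]{Mc}, in the form given in \cite[Section 6]{CGP}. Take a nonarchimedean local field whose residue field has $v^{-1}\equiv1\pmod{2n}$ elements, and let $\sg$ be the normalized Gauss sum. Then $\cW_\lambda$ is the spherical Whittaker function of the unramified principal series of the cover, evaluated at the cocharacter $-w_0\lambda$ and divided by the square root of the modulus character. This theorem is used only to interpret \eqref{CGav}. The identities below hold for all $v$ and $\sg$ as above.

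\subsection{The boundary weights}

In the lattice model we take
\[
m=n/\gcd(n,Q),\qquad g_{ab}=\sg\bigl(Q(a-b)\bigr),\qquad x_j=z_j^m.
\]
We identify $e_{a_1}\otimes\dots\otimes e_{a_N}$ with $\prod_jz_j^{a_j-\delta}$. This turns a row vector into a function of $z$. The entries of the vector are the homogeneous components of the function, graded by exponents modulo $m\mathbb Z^N$.

Put $a'=m+2\delta-a$. Choose nonzero $p,q$, and numbers $\kappa_a$ with $\kappa_a\kappa_{a'}=-pq$ whenever $a\ne a'$ are both colors. Define $Y$ by
\begin{equation}\label{Ydef}
e_aY=\begin{cases}
\kappa_ae_{a'}+(p+q)e_a&a<a',\\
p\,e_a&a=a',\\
\kappa_ae_{a'}&a>a'\ge1,\\
0&a'=0.
\end{cases}
\end{equation}

\begin{lemma}
The matrix $Y$ satisfies \eqref{cRE}.
\end{lemma}

\begin{proof}
Write $e_{ab}=e_a\otimes e_b$. We have $e_{ab}H=-g_{ab}e_{ba}$ for $a>b$, and $e_{aa}H=e_{aa}$. If $\delta=0$, the span of the $e_{am}$ and $e_{ma}$ is stable under $H$ and $Y_2$. The product $Y_2HY_2$ vanishes on it, so \eqref{cRE} holds there.

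On the remaining vectors we have $(H-1)(H+v)=0$ and $(Y_2-p)(Y_2-q)=0$. The pairs of colors fall into orbits of the dihedral group of order $8$ generated by $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(a,b')$. Each orbit contains one pair with $a\ge b\ge b'$. A step away from this pair sends a basis vector to a nonzero multiple of a basis vector. A step back is determined by the quadratic relation. A step that fixes a pair multiplies its vector by $1$ or by $p$, respectively.

These are the rules for the module of the Hecke algebra of type $B_2$ induced from a character of the stabilizer, provided that the multiples can be removed by rescaling the basis. An orbit of size $1$ or $4$ is a chain, so this is possible. An orbit of size $8$ is a cycle, and the condition is
\[
g_{ab}\,\kappa_a\,g_{ba'}\,\kappa_b=\kappa_b\,g_{ab'}\,\kappa_a\,g_{b'a'}.
\]
It holds because $g_{ab}=g_{b'a'}$ and $g_{ba'}=g_{ab'}$. So the braid relation \eqref{cRE} holds on every orbit.
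\end{proof}

For $G$ symplectic or odd orthogonal, define $d$ by $n_{\eta_N}\eta_N=d\,\varepsilon_N$. Then $d=m$ or $d=2m$. We choose
\[
\kappa_a=\sg\bigl(Q(a-\delta)(\varepsilon_N,\eta_N)\bigr),\qquad
(p,q)=\begin{cases}(\sqrt v,-\sqrt v)&d=2m,\\(-1,v)&d=m.\end{cases}
\]
If $d=2m$ and some color has $a=a'$, then $\kappa_a^2=v$, and we take $\sqrt v=\kappa_a$. For $G$ even orthogonal we choose $\kappa_a=-1$ and $(p,q)=(-1,1)$. In all cases the $K$-matrix is $K(x)=(v/x-Y)(x-Y)^{-1}$.

Let $Z_\mu$ be the wavefunction $\Phi_\mu$ with $(\alpha_k,\beta_k,\gamma_k)=(0,1,0)$ for all $k\ge1$, regarded as a function of $z$. Let $Z^+_\mu$ be the wavefunction $\Phi_{\mu+(m,\dots,m)}$ of the same model with the first column changed to $(\alpha_1,\beta_1,\gamma_1)=(-1,1,-1)$. In $Z_\mu^+$ the value $\mu_N=0$ is allowed.

\subsection{The correspondence}

\begin{theorem}\label{whit}
Let $n\ge1$ be arbitrary, let $\lambda$ be dominant, and put $\nu=\lambda+\rho$.

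{\rm(1)} If $G$ is symplectic or odd orthogonal and $\mu_j=\nu_j+\delta$, then
\begin{equation}\label{BC}
Z_\mu=\prod_{j=1}^N\frac{x_j^2-v}{(x_j-p)(x_j-q)}\;z^\rho\,\cW_\lambda .
\end{equation}
The product equals $1$ when $d=2m$.

{\rm(2)} If $G$ is even orthogonal and $\mu=(\nu_1,\dots,\nu_{N-1},|\nu_N|)$, then
\begin{equation}\label{Dform}
\prod_{j=1}^N(x_j-vx_j^{-1})\;z^\rho\,\cW_\lambda=
\begin{cases}
Z^+_\mu&\nu_N=0,\\[2pt]
\frac12\Bigl(Z_\mu^++\operatorname{sgn}(\nu_N)\prod_j(x_j-x_j^{-1})\,Z_\mu\Bigr)&\nu_N\ne0.
\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
We compare \eqref{CGact} with \eqref{si} and \eqref{sN}. Both are semilinear over $\mathbb F$, so it suffices to do this on basis vectors. For $\eta=\varepsilon_i-\varepsilon_{i+1}$ we have $n_\eta=m$ and $k=a-b$. The remainder $\res_m(b-a)$ is $b-a$ if $a\le b$, and $b-a+m$ otherwise. So \eqref{CGact} coincides with \eqref{sab}.

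For the last reflection write $x=x_N$ and $z=z_N$. On the span of the $e_a$ with $a'\ge1$, the relation $(Y-p)(Y-q)=0$ gives
\begin{equation}\label{Kexp}
-\wt K(x)=\frac{(x-x^{-1})Y+(p+q)x^{-1}-1-pq}{(x-p)(x-q)}.
\end{equation}
If $\delta=0$, we also have $s_Ne_m=-x^{-2}e_m$.

(1) For $u=a-\delta$, formula \eqref{CGact} reads
\[
\hat s_{\eta_N}z^u=z^{-u}\,\frac{\kappa_a(1-z^{-d})-(1-v)z^{-\res_d(-2u)}}{1-vz^{-d}}.
\]
If $d$ divides $2u$, then $\kappa_a=-v$ and the right side is $-z^{-u}$. This happens for $u=m$, and for $u=m/2$ when $d=m$. In these cases $s_Ne_a$ is $-x^{-2}e_a$ and $-x^{-1}e_a$ respectively, and both equal $-z^{-u}$.

In all other cases $z^{-u}=x^{-1}e_{a'}$. The monomial $z^{-u-\res_d(-2u)}$ is $x^{-1}e_a$ if $d=m$ and $a<a'$, and it is $x^{-2}e_a$ otherwise. Hence
\[
\hat s_{\eta_N}e_a=
\begin{cases}
\dfrac{\kappa_a(x-x^{-1})e_{a'}-(1-v)e_a}{x^2-v}&d=2m,\\[10pt]
\dfrac{\kappa_a(x-x^{-1})e_{a'}-(1-v)(1+x^{\pm1})e_a}{(x+1)(x-v)}&d=m,
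\end{cases}
\]
with the upper sign for $a<a'$. This agrees with \eqref{Kexp}, so the two actions are the same.

Since $\varphi_k(x)=x^{k-1}$ and $h=1$, the vector averaged in \eqref{Fdef} is $z^\nu$. The prefactors in \eqref{mainf} and \eqref{CGav} have the same factors for $\varepsilon_i\pm\varepsilon_j$. The remaining factors are $(x_j^2-v)/(x_j^2-1)$ in \eqref{mainf}, and
\[
\frac{1-vz_j^{-d}}{1-z_j^{-d}}=\frac{(x_j-p)(x_j-q)}{x_j^2-1}
\]
in \eqref{CGav}. This proves \eqref{BC}.

(2) Let $\tau$ be the substitution $z_N\mapsto z_N^{-1}$. Now \eqref{Kexp} equals $x^{-1}Y$, and so $s_N=-\tau$. By \eqref{CGact}, $s_Ns_{N-1}s_N=\tau\hat s_{\varepsilon_{N-1}-\varepsilon_N}\tau=\hat s_{\eta_N}$. Therefore
\[
\sum_{w\in W}w=\sum_{w\in W(G)}\hat w\,(1-\tau).
\]
Write $\mathcal V_\nu$ for the right side of \eqref{CGav}. For $\mu_N>0$, Theorem \ref{main} gives
\[
Z_\mu=\prod_j\frac{x_j^2-v}{x_j^2-1}\,(\mathcal V_\mu-\mathcal V_{\tau\mu}).
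\]

In the model for $Z^+$ we have $h(x^{-1})=1+x^{-1}$, $\varphi_1=1$, and $\varphi_k=(x-1)x^{k-2}$ for $k\ge2$. So the $j$th factor of the vector averaged in \eqref{Fdef} is $(x_j-x_j^{-1})z_j^{\mu_j}$ if $\mu_j>0$, and it is $1+x_N$ if $j=N$ and $\mu_N=0$. Applying $1-\tau$ to this vector, we obtain $\prod_j(x_j-x_j^{-1})$ times $z^\mu+z^{\tau\mu}$ if $\mu_N>0$, and the same product times $z^\mu$ if $\mu_N=0$. This product is $W(G)$-invariant. Hence
\[
Z^+_\mu=\prod_j(x_j-vx_j^{-1})\cdot
\begin{cases}\mathcal V_\mu+\mathcal V_{\tau\mu}&\mu_N>0,\\ \mathcal V_\mu&\mu_N=0,\end{cases}
\]
and \eqref{Dform} follows.
\end{proof}

As an example, take the $4$-fold cover of $Sp(4)$ with $Q=2$ and $\lambda=0$. Then $m=2$ and one column suffices. Both sides of \eqref{mainf} equal
\[
\Bigl(1-\frac{v^2}{x_1x_2}\Bigr)(e_2\otimes e_1+g_{21}\,e_1\otimes e_2)
+\Bigl(\frac1{x_2}-\frac v{x_1}\Bigr)(\kappa_1\,e_2\otimes e_2+\kappa_2g_{21}\,e_1\otimes e_1).
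\]

\subsection{Metaplectic ice and Gray's conjecture}\label{icesec}

For $(\alpha,\beta,\gamma)=(0,1,0)$ a column splits into $m$ columns with one site each. At site $c$, take the following weights for the auxiliary matrix entry $(i,j)$; all others are zero.
\[
\begin{array}{c|ccccc}
&(a,a),\text{ empty}&(a,a),\text{ occupied}&(0,0)&(0,c),\text{ creation}&(c,0),\text{ removal}\\\hline
\Gamma&1&g_{ca}&z&1&(1-v)z\\
\Delta&z&g_{ac}\,z&1&1&(1-v)z
\end{array}
\]
These are the weights of metaplectic ice \cite{BBB,BBBGray}, with colors in place of charges as in \cite{BBBG}. Let $\Omega=\diag(1,1,z,\dots,z^{m-1})$. Every term in a product over the $m$ sites involves at most one removal and one creation. Multiplying out, the product of the $\Gamma$ weights over $c=1,\dots,m$ is $\Omega^{-1}L(z^m)\Omega$. The product of the $\Delta$ weights over $c=m,\dots,1$ is $\Omega^{-1}\wt L(z^m)\Omega$.

It follows that $Z_\mu$ is the partition function of metaplectic ice with $\Gamma$ rows at $z_j$ and $\Delta$ rows at $z_j^{-1}$, summed over the outer colors. The bend has weight $z^{1-\delta}$ for the particle. It has weight $-z^{a+b-1-\delta}K_{ab}(z^m)$ for color $a$ on the $\Delta$ row and color $b$ on the $\Gamma$ row.

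If $d=2m$, then $-K(x)=x^{-1}Y$, apart from the entry $-K_{mm}=-vx^{-2}$ when $\delta=0$. So the nonzero weights of the bend are the monomials
\begin{equation}\label{bend}
z^{1-\delta}\ \text{ for the particle},\qquad \kappa_a\,z^{\delta-1}\ \text{ for colors }a,b\text{ with }a+b\equiv2\delta\pmod m.
\end{equation}
For $Sp(2N)$ with $Q=2$ this applies to every even $n$, and $n=2$ is the model of \cite{BBCG}.

Now let $G=SO(2N+1)$, with $n$ odd and $Q=n+1$. Then $m=n$, $d=2n$, $g_{ab}=\sg(a-b)$ and $\kappa_a=\sg(2a)$. At the site numbered $c$, give the color $a$ the charge $a-c$ in a $\Delta$ row and the charge $c-a$ in a $\Gamma$ row. The table and \eqref{bend} then become the weights of Gray's model \cite{Gr}, with his $z_j$ equal to our $z_j^{-1}$. Prescribing his boundary charges $\mathbf c$ amounts to prescribing our outer colors. Theorem \ref{whit} gives the following.

\begin{corollary}\label{gray}
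For odd $n$, the $n^N$ partition functions $Z_\lambda(\mathbf z;\mathbf c)$ of Gray's model are the homogeneous components of $z^\rho\cW_\lambda$ modulo $n\mathbb Z^N$, where $\cW_\lambda$ belongs to the $n$-fold cover of $SO(2N+1)$.
\end{corollary}

The homogeneous components of $\cW_\lambda$ are the spherical Whittaker functions attached to the standard basis of Whittaker functionals; see \cite[Section 3]{BBBG}. So each $Z_\lambda(\mathbf z;\mathbf c)$ is a spherical Whittaker function up to a monomial factor. This is \cite[Conjecture 1]{Gr}, in the normalization of \cite{CGP}.

\section{Conclusion}

We have evaluated the wavefunctions of the colored model under every particle-conserving integrable boundary. The formula contains the type I and type II correspondences of \cite{MSW} as its one-color case. Its specializations express the spherical Whittaker functions of the covers of the split symplectic and orthogonal groups, of any degree, through partition functions. One partition function suffices for the symplectic and odd orthogonal groups, and at most two are used for the even orthogonal groups.

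Some questions remain. For $m=1$, the dual wavefunctions of \cite{MSW} reduce to the wavefunctions when the lattice is turned upside down and particles are exchanged with holes. For $m>1$ this operation gives a different model, and we have not evaluated the dual wavefunctions. We have also not treated Iwahori-fixed vectors or nonsplit groups. The parameters $p,q$ in \eqref{Ydef} are free, so it is natural to compare \eqref{Fdef} with the unequal-parameter actions of \cite{SSV} and with the Whittaker functions of unitary groups.

\appendix
\section{Proof of Lemma \ref{local}}\label{appL}

\subsection*{The relation \eqref{RLL}}

We use the standard action of the constant $L$-operators on a quantum superspace \cite{FRT}. Assume first that $v$ is not a root of unity. On the free algebra with generators $\theta_0,\dots,\theta_m$, define operators $X^\pm_{ij}$ by $X^\pm_{ij}(1)=\delta_{ij}$, by $X^\pm_{ij}(uu')=\sum_kX^\pm_{ik}(u)X^\pm_{kj}(u')$, and by
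\[
X^+_{ij}(\theta_k)=\delta_{ij}g_{ki}\theta_k+(1-v)[i<j]\,\delta_{ik}\theta_j,\qquad
X^-_{ij}(\theta_k)=\delta_{ij}g_{ki}\theta_k-(1-v)[i\ge j]\,\delta_{ik}\theta_j.
\]
Here a bracket equals $1$ if the inequality holds, and $0$ otherwise. In degree one, $wX^+-xX^-=P\R(x,w)$, where $P$ is the flip. So \eqref{YB} gives, in degree one,
\begin{equation}\label{XX}
HX_1^\pm X_2^\pm=X_1^\pm X_2^\pm H,\qquad HX_1^-X_2^+=X_1^+X_2^-H.
\end{equation}
These relations are multiplicative, so they hold in every degree. Comparing coefficients and using $H-H'=1-v$, $HH'=v$, we see that they imply \eqref{RLL} for $X^+-\gamma xX^-$.

By \eqref{YB} again, the $X^\pm_{ij}$ commute with $PHP$ in degree two. They therefore preserve the ideal generated by the image of $P(H+v)P$, and act on the quotient algebra. Its relations are
\[
\theta_j\theta_i=g_{ji}\,\theta_i\theta_j\quad(i<j),\qquad\theta_a^2=0.
\]
In degree $r\ge m$ it has the basis $|S\rangle=\theta_0^{r-|S|}\theta_{c_1}\cdots\theta_{c_{|S|}}$, where $S=\{c_1<c_2<\cdots\}$.

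The diagonal entries $X^\pm_{ii}$ act letter by letter, because $X^\pm$ is triangular. To compute $X^\pm_{aj}$ for $j\ne a$, move $\theta_a$ to the right end of the monomial; only this last letter can then change. To compute $X^+_{0b}$, move the power of $\theta_0$ to the right end and use $X^+_{0b}(\theta_0^l)=(1-v^l)\theta_0^{l-1}\theta_b$. Note also that $\psi_a\psi_b^*$ equals $\psi_b^*\psi_a$ for $a<b$, and equals $v\psi_b^*\psi_a$ for $a>b$. We obtain
\[
X^+=\begin{pmatrix}v^{\sn}&\psi_b^*(1-v^{r-\sn})\\0&\psi_a\psi_b^*-v\psi_b^*\psi_a\end{pmatrix},\qquad
X^-=\begin{pmatrix}v^r&0\\-(1-v)v^{\sn}\psi_a&\psi_a\psi_b^*-\psi_b^*\psi_a\end{pmatrix}.
\]

Let $\alpha\gamma\ne0$, and multiply row $0$ of $X^+-\gamma xX^-$ by $\alpha$. This preserves \eqref{RLL}, since $\R$ commutes with the tensor square of any diagonal matrix. With $\beta=-\alpha\gamma v^r$, the entry $(0,0)$ becomes $\beta x+\alpha v^{\sn}$, and the entry $(0,b)$ becomes $\psi_b^*(\beta+\alpha\gamma v^{\sn})/(\gamma v^{\sn})$. Conjugation by a function of $\sn$ moves the last factor from $\psi_b^*$ to $\psi_a$, and the result is $L(x)$.

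So \eqref{RLL} holds for infinitely many values of $\beta$, and hence for all $\beta$. The restrictions on $v,\alpha,\gamma$ are removed by continuity.

\subsection*{The relation \eqref{inv}}

Put $\ell=(1-\gamma x)(\alpha+v\beta x)$. For $a\in S$, the basis vector $(a,S)$ of the tensor product of the auxiliary and quantum spaces is an eigenvector of $L(vx)$ and of $\wt L(x)$. The eigenvalues are $-v(1-\gamma x)\prod_{c\in S\setminus a}g_{ca}$ and $-(\alpha+v\beta x)\prod_{c\in S\setminus a}g_{ac}$. Their product is $\ell v^{|S|}$, as required.

The other basis vectors form invariant blocks, consisting of $(0,S)$ and the $(a,S\setminus a)$ with $a\in S$. Relabel $S$ as $\{1,\dots,r\}$, keeping its order. Put $u_a=\prod_{c<a}g_{ca}$, $w_a=\prod_{c>a}g_{ca}$ and $\phi=\beta+\alpha\gamma v^{r-1}$. On this block
\[
L(vx)=\diag(1,u_a)\,\mathsf M\,\diag(1,w_b),\qquad
J\wt L(x)J=\diag(1,v^{r-a}/w_a)\,\wt{\mathsf M}\,\diag(1,v^{b-1}/u_b),
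\]
with the entries
\[
\begin{array}{c|cccccc}
&(0,0)&(0,b)&(a,0)&a<b&a=b&a>b\\\hline
\mathsf M&v\beta x+\alpha v^r&1&(1-v)vx\phi&1-v&1-v\gamma x&(1-v)\gamma x\\
\wt{\mathsf M}&1-\gamma xv^r&-1&-(1-v)x\phi&(1-v^{-1})\alpha&\alpha+\beta x&(1-v)\beta x
\end{array}
\]
We must show that $\wt{\mathsf M}\diag(1,v^{c-1})\mathsf M=\ell\,\diag(v^r,v^{a-1})$.

Fix a column $j$ and put $\sigma_k=\sum_{c=1}^kv^{c-1}\mathsf M_{cj}$. For $j=b$, we have $\sigma_k=1-v^k$ if $k<b$, and $\sigma_k=1-\gamma xv^k$ if $k\ge b$. For $j=0$, we have $\sigma_k=vx\phi(1-v^k)$. The entry $(0,j)$ of the product is $(1-\gamma xv^r)\mathsf M_{0j}-\sigma_r$, which equals $\delta_{0j}\ell v^r$. The entry $(a,j)$ is
\[
-(1-v)x\phi\,\mathsf M_{0j}+(\alpha+v\beta x)(v^{-1}\sigma_a-\sigma_{a-1})+(1-v^{-1})\alpha\sigma_r .
\]
Here $v^{-1}\sigma_a-\sigma_{a-1}$ is $v^{-1}-1+\delta_{ab}v^{a-1}(1-\gamma x)$ for $j=b$, and $(1-v)x\phi$ for $j=0$. Substituting, we get $\delta_{aj}\ell v^{a-1}$. \qed

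\section{Proof of Proposition \ref{Kprop}}\label{appK}

Both sides of \eqref{RE} preserve the number of indices equal to $0$. If both indices are $0$, the equation is trivial. If exactly one is $0$, we order the pairs as $(a,0)$, $(0,a)$ and have, in $m\times m$ blocks,
\[
\R(u)=\begin{pmatrix}1-v&v(1-u)\\1-u&(1-v)u\end{pmatrix},\qquad \widehat K_2=\begin{pmatrix}1&0\\0&K\end{pmatrix}.
\]
Put $s=xy/v$ and $t=y/x$. Multiplying out, \eqref{RE} on this block is equivalent to $K(x)K(y)=K(y)K(x)$ together with
\begin{equation}\label{Kmix}
(1-t)\bigl(1-sK(x)K(y)\bigr)=(1-s)\bigl(K(x)-tK(y)\bigr).
\end{equation}

(1) Fix $y\ne0$ with $y^2\ne v$ at which $K$ is regular. Then \eqref{Kmix} reads $K(x)(\alpha_0+\beta_0x)=\alpha_0+v\beta_0x^{-1}$, where
\[
\alpha_0=1-y^2K(y)/v,\qquad \beta_0=y\bigl(K(y)-1\bigr)/v.
\]
These matrices commute. Since $\alpha_0+\beta_0y=1-y^2/v$, the matrix $\alpha_0+\beta_0x$ is invertible for generic $x$.

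(2) Any matrix of the form \eqref{Kform} satisfies \eqref{Kmix}. Indeed, after multiplication by $(\alpha_0+\beta_0x)(\alpha_0+\beta_0y)$, both sides equal $(1-s)(1-t)(\alpha_0^2-v\beta_0^2)$.

It remains to check \eqref{RE} on $V\otimes V$. Put $\overline Y=HY_2H^{-1}$ and $\mathsf P(x,y)=(y-Y_2)(x-\overline Y)$. By \eqref{cRE}, $Y_2\overline Y$ commutes with $H$. The relations $HY_2=\overline YH$, $H'\overline Y=Y_2H'$ and $H-H'=1-v$ give $\R(x,y)(xY_2+y\overline Y)=(yY_2+x\overline Y)\R(x,y)$. Hence
\[
\R(x/y)\,\mathsf P(x,y)=\mathsf P(y,x)\,\R(x/y).
\]
With $\bar y=v/y$, we also have $K_2(y)=\mathsf P(u,\bar y)\mathsf P(u,y)^{-1}$ for generic $u$. Use this with $u=\bar y$ and $u=x$ in the two $K$-matrices on the left of \eqref{RE}, and with $u=\bar x$ and $u=y$ in those on the right. The two sides become
\[
\mathsf P(\bar y,\bar x)\,\R(s)\R(t)\,\mathsf P(y,x)^{-1}\qquad\text{and}\qquad
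\mathsf P(\bar y,\bar x)\,\R(t)\R(s)\,\mathsf P(y,x)^{-1}.
\]
They are equal because $\R(s)$ and $\R(t)$ are polynomials in $H$. \qed

\end{document}
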